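\documentclass[12pt,a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}

\def\e{\varepsilon}
\def\dd{\,\mathrm{d}}
\def\dive{\mathrm{div}\,}
\def\real{\mathbb{R}}
\def\Acal{\mathcal{A}}
\def\Gcal{\mathcal{G}}
\def\Kcal{\mathcal{K}}
\def\Wcal{\mathcal{W}}
\def\vt{\vartheta}
\def\io{\int_{\Omega}}
\def\be{\begin{equation}\label}
\def\ee{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title{Solvability of a moving contact line problem without slip for a heat conducting liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A meniscus advancing slowly through a plane capillary is described by a stationary free boundary problem for the Navier--Stokes--Fourier system, with the no-slip condition and an arbitrary contact angle in $(0,\pi)$. We prove that it has a solution with finite dissipation at the contact points if and only if the viscosity is an integrable function of the temperature. In the limit of vanishing speed the apparent contact angle exhibits hysteresis, with advancing and receding angles given by an explicit formula.
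\end{abstract}

\section*{Introduction}

When a viscous liquid spreads over a solid wall to which it adheres, its velocity is discontinuous at the contact line. If the viscosity is constant, the stress grows like the inverse distance to this line, and both the force on the wall and the dissipated power are infinite. This is the paradox of Huh and Scriven \cite{hs}, see also \cite{dd,mo}. Pukhnachev and Solonnikov \cite{ps} studied it for the full free boundary problem of a meniscus moving in a capillary, and showed that a finite dissipation rules out every contact angle in $(0,\pi)$. Solutions without slip have been constructed for the degenerate angle $\pi$, see \cite{so}. The existence and stability theory for the other angles, from \cite{kr} to \cite{gt} and the recent papers \cite{gklms,gty}, allows the liquid to slip.

It is natural to ask whether a contact line can move under a finite force without slip, once a further bulk property of the liquid is taken into account. Within the lubrication approximation, this has been shown for shear thinning \cite{ag,ws}, for phase change \cite{rc}, and for a pressure dependent viscosity \cite{efs}. The work closest to ours is that of Krechetnikov \cite{kre}, who argued by a scaling analysis that the heat dissipated at the contact line removes the singularity through Marangoni stresses. We know of no existence theorem for the free boundary Navier--Stokes equations of a Newtonian liquid with a moving contact line, no slip, and an angle in $(0,\pi)$. Traveling waves for the heat conducting system have recently been constructed in \cite{ct}, in a geometry without contact lines.

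We prove such a theorem for the capillary problem of \cite{ps}. The liquid is Newtonian and incompressible, the surface tension is constant, and the contact angle keeps its equilibrium value $\alpha_Y$. We only add the energy balance and let the viscosity $\mu$ depend on the temperature $\theta$. Under a mild regularity assumption on $\mu$, the problem is then solvable for small advancing speeds if and only if $\int_0^\infty\mu(\theta)\dd\theta<\infty$. The force that drives the contact line does not vanish with the speed. The meniscus converges to a circular arc whose angle with the wall differs from $\alpha_Y$ and depends on the direction of motion. Thus the equations produce contact angle hysteresis on a perfectly flat and homogeneous wall.

Two features make the problem difficult. The velocity does not have a finite Dirichlet integral, and the viscosity vanishes at the contact point. Moreover, the solution is not a small perturbation of the static meniscus, however small the speed is, since the slope of the interface changes by an amount of order one and the temperature is unbounded. What is small is the change of these quantities from one dyadic distance to the next. The description of the flow by a wedge of slowly varying angle is the basis of the formal theories of Voinov \cite{vo} and Cox \cite{co}. We justify it in our situation by energy estimates with weights that are exponential in the logarithm of the distance, in the manner of Agmon \cite{agm}. The heat source is merely integrable, and we estimate the temperature by testing with its truncations as in \cite{bg}.

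We formulate the problem in Section \ref{mod} and study two auxiliary linear problems in Section \ref{lin}. The main theorem is stated in Section \ref{mai}. In Section \ref{reg} we cut off the singular terms at a distance $\e$ from the contact point, truncate the slope of the interface, solve the resulting system by a fixed point argument, and let $\e$ tend to $0$. In Section \ref{pro} we show that the integrability of $\mu$ is necessary, identify the limit of vanishing speed, and remove the truncation.

\section{The model}\label{mod}

A liquid fills the part of the channel $\real\times(0,2)$ to the left of a meniscus, which travels in the direction $e_1=(1,0)$ with a constant speed $U\ne0$. The meniscus advances if $U>0$ and recedes if $U<0$. We work in the frame of the meniscus, write $z=(x,y)$, and denote
\begin{description}
\item $\zeta(y)$ ... position of the meniscus, $\zeta(0)=0$;
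\item $w(y)=-\zeta'/\sqrt{1+\zeta'^2}$ ... cosine of its inclination, measured through the liquid;
\item $u(z)$ ... velocity, with symmetric gradient $Du$;
\item $p(z)$ ... pressure in excess of the ambient pressure;
\item $\theta(z)$ ... temperature in excess of the ambient temperature.
\end{description}
We consider configurations that are symmetric about the axis $y=1$, so that $\zeta,u_1,p,\theta$ are even and $w,u_2$ are odd. It then suffices to write the equations in the lower half
$$
\Omega=\{0<y<1,\ x<\zeta(y)\},
$$
with the wall $\Sigma=\{(x,0):x<0\}$ and the free surface $\Gamma=\{(\zeta(y),y):0<y\le1\}$, which meet at the origin. Regularity up to the axis always means regularity of the symmetric extension.

With the stress tensor $T=2\mu(\theta)Du-pI$, the balances of momentum, mass, and energy in $\Omega$ read
\begin{align}
\rho\,(u\cdot\nabla)u&=\dive T,\qquad \dive u=0,\label{m1}\\
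c_0\,u\cdot\nabla\theta-\kappa\Delta\theta&=2\mu(\theta)|Du|^2.\label{m2}
\end{align}
Here $\rho\ge0$ is the mass density, $c_0\ge0$ the heat capacity, and $\kappa>0$ the heat conductivity. Let $n$ be the outward unit normal and $t$ a unit tangent. The liquid adheres to the wall, the free surface is impermeable and free of shear, and heat is lost according to Newton's law with a coefficient $b>0$:
\begin{gather}
u=-Ue_1\ \text{ on }\Sigma,\qquad u\cdot n=0,\quad Tn\cdot t=0\ \text{ on }\Gamma,\label{m3}\\
\kappa\,\partial_n\theta+b\,\theta=0\ \text{ on }\Sigma\cup\Gamma.\label{m4}
\end{gather}
We write $T_{nn}(y)$ for the value of $Tn\cdot n$ at $(\zeta(y),y)$. The curvature of $\Gamma$ is $-w'$, and the laws of Laplace and Young take the form
\be{m5}
\sigma w'(y)=-T_{nn}(y)\ \text{ for }y\in(0,1],\qquad w(0)=w_Y:=\cos\alpha_Y,
\ee
where $\sigma>0$ is the surface tension and $\alpha_Y\in(0,\pi)$. All coefficients except $\mu$ are constant.

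\section{Linear problems in a domain with a corner}\label{lin}

We set $\Omega_r=\{z\in\Omega:|z|<r\}$ and $d(z)=\min\{|z|,1\}$. We fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. The viscosity is subject to the following standing assumption.

\begin{hypothesis}\label{h1}
The function $\mu\in C^2[0,\infty)$ is positive, and $|\mu'|+|\mu''|\le L\mu$ for some $L>0$.
\end{hypothesis}

\subsection{Cells}\label{cel}

Let $|\zeta'|\le\Lambda$. A function $v$ on $\Omega$ corresponds to the function $\hat v(x,y)=v(x+\zeta(y),y)$ on the fixed half-strip $S=(-\infty,0)\times(0,1)$. Put $\ell_j=2^j$ for integers $j\le0$, $\ell_j=1+j$ for $j\ge0$, and $d_j=\ell_{j+1}-\ell_j=\min\{2^j,1\}$. We define
$$
\hat A_j=\{(x,y)\in S:\ \ell_{j-1}<\max\{|x|,y\}<\ell_{j+1}\},
$$
and call the corresponding subset $A_j$ of $\Omega$ a {\em cell}. On $A_j$, the function $d$ is comparable to $d_j$. Two consecutive cells overlap in at least a fixed fraction of their areas.

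The rescaled cells $A_j/d_j$ are images of three fixed polygons under uniformly bi-Lipschitz maps, and in particular they are John domains with uniform constants. The trace, Sobolev--Poincar\'e, and Korn inequalities therefore hold on them with constants depending only on $\Lambda$, see \cite{drs} for Korn's inequality. Thus, for $q\in\{3/2,2\}$,
\begin{align}
\|v\|_{L^2(A_j)}&\le C\|\nabla v\|_{L^1(A_j)}&&\text{if $v=0$ on at least half of $A_j$},\label{sob}\\
\|v/d\|_{L^q(A_j)}+\|\nabla v\|_{L^q(A_j)}&\le C\|Dv\|_{L^q(A_j)}&&\text{if $v=0$ on $\Sigma\cap\partial A_j$},\label{korn}
\end{align}
where $v$ is a scalar in \eqref{sob} and a vector field in \eqref{korn}.

The next lemma is a form of the exponential integrability of planar potentials of $L^1$ functions, cf.~\cite{bm}.

\begin{lemma}\label{l1}
Let $h,\delta>0$, and let $v\in W^{1,2}(A_j)$ satisfy
\be{lev}
\int_{A_j\cap\{k<v<k+h\}}|\nabla v|^2\dd z\le\delta h^2\qquad\forall k\in\real.
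\ee
If $v_j$ is a median of $v$ on $A_j$, then
\be{lev2}
|\{z\in A_j:|v-v_j|>lh\}|\le(C\delta)^l|A_j|,\qquad l=0,1,2,\dots
\ee
If $\delta$ is small in terms of $\Lambda$ and \eqref{lev} holds also on $A_{j+1}$, then $|v_j-v_{j+1}|\le2h$.
\end{lemma}

\begin{proof}
Let $a_l$ be the measure of $\{v>v_j+lh\}\cap A_j$, so that $a_0\le|A_j|/2$. We apply \eqref{sob} to $\min\{(v-v_j-lh)^+,h\}$. H\"older's inequality and \eqref{lev} give $h^2a_{l+1}\le C\delta h^2a_l$. Together with the same estimate for $-v$, this proves \eqref{lev2}. For small $\delta$, the case $l=1$ provides a point of $A_j\cap A_{j+1}$ at which $v$ differs from both medians by at most $h$.
\end{proof}

We denote by $\|v\|_{k,j}$ the $C^{k,1/2}$ norm of $\hat v(d_j\,\cdot)$ on $\hat A_j/d_j$, use the same symbol for functions given on $S$, and put $[\theta]_j=d_j\|\nabla\hat\theta\|_{1,j}$. For a function $w$ of $y\in(0,1]$ and $j\le-1$, the symbol $\|w\|_{k,j}$ stands for the $C^{k,1/2}$ norm of $w(d_j\,\cdot)$ on $[1/2,2]$. Given $w^*\in(0,1)$ and $K>0$, let
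$$
\Wcal=\{w:\ |w|\le w^*,\ \ \|w\|_{2,j}\le K\ \ \forall j\le-1\}.
$$
Each $w\in\Wcal$ determines $\Omega$ through $\zeta'=-w/\sqrt{1-w^2}$ and $\zeta(0)=0$. After rescaling, $\Gamma$ is uniformly of class $C^{3,1/2}$ in every cell. In the rest of this section, the constants depend only on the data, $w^*$, and $K$.

\subsection{The Stokes problem}

Given $\theta\ge0$, we put $\mu_j=\mu(\theta(-\ell_j,0))$ and consider the linear problem
\be{sto}
-\dive T=f,\quad\dive u=0\ \text{ in }\Omega,\qquad p(\zeta(1),1)=0,
\ee
with the boundary conditions \eqref{m3}.

\begin{proposition}\label{p1}
There exists $\lambda_0\in(0,1]$ with $2L\lambda_0\le\log2$ and the following property. Let $w\in\Wcal$, and let $[\theta]_j\le\lambda_0$ and $d_j^2\|f\|_{0,j}\le f^*\mu_j$ for all $j$. Then \eqref{sto}, \eqref{m3} has exactly one classical solution in $\overline\Omega\setminus\{0\}$ for which $|u|+d|\nabla u|$ is bounded. It satisfies
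\begin{align}
\|u\|_{2,j}&\le C(|U|+f^*)&&\text{for all }j,\label{s1}\\
d_j\|T\|_{1,j}&\le C(|U|+f^*)\,\mu_j&&\text{for }j\le0.\label{s2}
\end{align}
\end{proposition}

\begin{proof}
By Hypothesis \ref{h1}, the function $\mu(\theta)$ is comparable to $\mu_j$ on $A_j$, and
\be{slow}
\|\mu(\theta)\|_{1,j}\le C\mu_j,\qquad\mu_i\le\mu_j\,e^{L\lambda_0|i-j|}.
\ee
We look for $u=\nabla^\perp\psi=(\psi_y,-\psi_x)$ and introduce
\begin{gather*}
\Acal(\psi,\phi)=\io2\mu(\theta)\,D\nabla^\perp\psi:D\nabla^\perp\phi\dd z,\\
|\phi|_j^2=\int_{A_j}\big(|\nabla^2\phi|^2+d^{-2}|\nabla\phi|^2+d^{-4}\phi^2\big)\dd z .
\end{gather*}
Let $V$ be the Hilbert space of functions $\phi$ such that $\phi=0$ on $\partial\Omega$, $\nabla\phi=0$ on $\Sigma$, and $\|\phi\|_V^2=\sum_j\mu_j|\phi|_j^2<\infty$. By \eqref{korn} and Poincar\'e's inequality in each cell, $\Acal$ is bounded and coercive on $V$, uniformly in $\lambda_0\le1$.

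The function $\xi=|z|+\log_2\big(|z|/(1+|z|)\big)$ satisfies $|\xi-j|\le C$ on $A_j$ and $d|\nabla\xi|+d^2|\nabla^2\xi|\le C$. For $\lambda\in(0,1)$ and an integer $k$, put
$$
\omega_k=\exp\Big(\lambda\sqrt{1+(\xi-k)^2}\Big).
$$
The product rule yields
$$
|\Acal(\omega_k\phi,\tilde\phi/\omega_k)-\Acal(\phi,\tilde\phi)|\le C\lambda\|\phi\|_V\|\tilde\phi\|_V .
$$
We fix $\lambda$ so small that the form $\Acal(\omega_k\phi,\tilde\phi/\omega_k)$ is still coercive, and then choose $\lambda_0$ so that also $L\lambda_0\le\lambda$.

To lift the boundary data, set $\psi_0=-Uy\,\chi\big((2\Lambda+3)\,y\,(1+1/|x|)\big)$ for $x<0$, and $\psi_0=0$ otherwise. This function vanishes on $\Sigma$, near $\Gamma$, and near the axis. It satisfies $\nabla^\perp\psi_0=-Ue_1$ on $\Sigma$ and $|\psi_0|_j\le C|U|$. Consider the equation
\be{lm}
\Acal(\omega_k\phi,\tilde\phi/\omega_k)=\io f\cdot\nabla^\perp(\tilde\phi/\omega_k)\dd z-\Acal(\psi_0,\tilde\phi/\omega_k)\qquad\forall\tilde\phi\in V.
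\ee
By \eqref{slow}, its right hand side is bounded by
$$
C(|U|+f^*)\sum_j\mu_je^{-\lambda|j-k|}|\tilde\phi|_j\le C(|U|+f^*)\,\mu_k^{1/2}\|\tilde\phi\|_V .
$$
The Lax--Milgram lemma gives a unique solution $\phi\in V$, and $\psi=\psi_0+\omega_k\phi$ satisfies $|\psi|_k\le C(|U|+f^*)$. The spaces $\omega_kV$ and $V/\omega_k$ do not depend on $k$. Hence $\psi$ does not depend on $k$ either, and the last bound holds in every cell.

The symmetric extension of $u=\nabla^\perp\psi$ is a weak solution away from the contact points, with $Tn\cdot t=0$ as a natural boundary condition. We use the local Schauder theory for the Stokes system \cite{adn,ss}: for a positive $C^{1,1/2}$ viscosity, in the interior or near a $C^{3,1/2}$ boundary arc carrying either of the conditions in \eqref{m3}, the $C^{2,1/2}$ norm of $u$ and the $C^{0,1/2}$ norm of $\nabla p$ are bounded by $|U|$, the $W^{1,2}$ norm of $u$, and the $C^{0,1/2}$ norm of $f$ on a larger set. After rescaling by $d_j$ and dividing the equation by $\mu_j$, this gives
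$$
\|u\|_{2,j}+d_j^2\mu_j^{-1}\|\nabla p\|_{0,j}\le C(|U|+f^*).
$$
We integrate $\nabla p$ through the cells, starting from the point $(\zeta(1),1)$. Since $\mu_i\le2^{(i-j)/2}\mu_j$ for $i\ge j$, we have $\sum_{i=j}^0\mu_i/d_i\le C\mu_j/d_j$, and \eqref{s2} follows.

Finally, let $u$ be any classical solution with $|u|+d|\nabla u|$ bounded. Its stream function is Lipschitz continuous and can be chosen to vanish on $\partial\Omega$. Then $\sup_j|\psi|_j<\infty$, so that $\psi-\psi_0\in\omega_kV$. Equation \eqref{lm} holds for all $\tilde\phi\in V$ with compact support in $\overline\Omega\setminus\{0\}$, and these are dense in $V$. This proves uniqueness.
\end{proof}

The uniqueness argument applies without change to a straight wedge of angle $\alpha\in(0,\pi)$ with constant viscosity. One takes $d=|z|$, $\xi=\log_2|z|$, and dyadic sectors as cells. For $\mu=U=1$ and $f=0$, the only solution in the wedge with $|u|+|z||\nabla u|+|z||p|$ bounded is therefore the flow of \cite{hs,mo}. In polar coordinates $(r,\varphi)$, with $\varphi$ measured from the wall and $\beta=\alpha-\varphi$, it is given by $u_r=s'(\varphi)$, $u_\varphi=-s(\varphi)$, where
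$$
s=\frac{\beta\cos\beta\sin\alpha-\alpha\cos\alpha\sin\beta}{\alpha-\sin\alpha\cos\alpha},\qquad
p=-\frac{2\sin\alpha\cos\beta}{r\,(\alpha-\sin\alpha\cos\alpha)} .
$$
Here $2|Du|^2=(s''+s)^2/r^2$, while on the free surface $T_{nn}=-p$ and $y=r\sin\alpha$. Hence
\be{F}
y\,T_{nn}(y)=r^2\int_0^\alpha2|Du|^2\dd\varphi=F(\alpha):=\frac{2\sin^2\alpha}{\alpha-\sin\alpha\cos\alpha}.
\ee

\subsection{The heat problem}

The weak form of the equation $c_0u\cdot\nabla\theta-\kappa\Delta\theta=H$ with the condition \eqref{m4} is
\be{heat}
\io(\kappa\nabla\theta\cdot\nabla v+c_0\,v\,u\cdot\nabla\theta)\dd z+b\int_{\Sigma\cup\Gamma}\theta v\dd s=\io Hv\dd z\quad\forall v\in W^{1,2}(\Omega).
\ee

\begin{proposition}\label{p2}
Let $w\in\Wcal$. Let $u$ be solenoidal and tangent to $\partial\Omega$, with $\|u\|_{0,j}\le1$ for all $j$ and $2c_0|u|\le\kappa$. Let $H\ge0$ have compact support in $\overline\Omega\setminus\{0\}$, and assume that $\int_{\Omega_1}H\dd z\le q$ and $d_j^2\|H\|_{0,j}\le q$ for all $j$, where $q>0$. Then \eqref{heat} has a unique solution $\theta\in W^{1,2}(\Omega)$, and
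\begin{gather}
0\le\theta\le Cq(1+|\log d|),\qquad[\theta]_j\le Cq\quad\forall j,\label{t1}\\
\kappa\int_{\{k<\theta<k+h\}}|\nabla\theta|^2\dd z\le h\int_{\{\theta>k\}}H\dd z\qquad\forall k\ge0,\ h>0.\label{t2}
\end{gather}
\end{proposition}

\begin{proof}
We have $\|v\|_{L^2(\Omega)}\le C(\|\nabla v\|_{L^2(\Omega)}+\|v\|_{L^2(\Sigma)})$. The convective term in \eqref{heat} vanishes if $v=\Psi(\theta)$ with $\Psi$ Lipschitz continuous and $\Psi(0)=0$. Existence and uniqueness thus follow from the Lax--Milgram lemma. The test functions $\theta^-$ and $\min\{(\theta-k)^+,h\}$ give $\theta\ge0$ and \eqref{t2}.

We split $\theta=\theta^1+\theta^2$, where $\theta^1$ and $\theta^2$ are the solutions for the parts of $H$ in $\Omega_1$ and in $\Omega\setminus\Omega_1$. Both are nonnegative. The second part of $H$ is bounded by $C_0q$ for some constant $C_0$. The function
$$
\bar\theta=\frac{C_0q}{\kappa}\Big(1+\frac{2\kappa}{b}-(1-y)^2\Big)
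$$
satisfies $c_0u\cdot\nabla\bar\theta-\kappa\Delta\bar\theta\ge C_0q$ in $\Omega$, $\kappa\partial_n\bar\theta+b\bar\theta\ge0$ on $\Sigma\cup\Gamma$, and $\partial_n\bar\theta=0$ on the axis. Testing with $(\theta^2-\bar\theta)^+$, we obtain $\theta^2\le\bar\theta\le Cq$.

Put $h=Rq$ with a large constant $R$. By \eqref{t2} for $\theta^1$, this function satisfies \eqref{lev} in every cell with $\delta=1/(\kappa R)$. The test function $\min\{\theta^1,h\}$ gives $h^2|\{\theta^1\ge h\}|\le Chq$. For large $R$, the medians $\theta^1_j$ are therefore at most $h$ for $j\ge0$. Lemma \ref{l1} now yields, for all $j$,
$$
\theta_j^1\le Cq(1+|\log d_j|),\qquad d_j^{-2}\int_{A_{j-1}\cup A_j\cup A_{j+1}}|\theta-\theta_j^1|^2\dd z\le Cq^2 .
$$
After rescaling by $d_j$, the function $\theta-\theta^1_j$ solves a Robin problem whose source and whose constant boundary datum $-b\,d_j\theta_j^1$ are bounded by $Cq$. The local Schauder estimates \cite[Chapter 6]{gtr} give $\|\theta-\theta_j^1\|_{2,j}\le Cq$, and \eqref{t1} follows.
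\end{proof}

\section{Main results}\label{mai}

\begin{definition}\label{d1}
An {\em admissible solution} of \eqref{m1}--\eqref{m5} consists of functions $\zeta\in C^1[0,1]\cap C^2(0,1]$, $u,\theta\in C^2(\overline\Omega\setminus\{0\})$, $p\in C^1(\overline\Omega\setminus\{0\})$ with $\theta\ge0$, which satisfy the equations pointwise and have the following properties.
\begin{itemize}
\item[{\rm(i)}] The dissipation $\int_{\Omega_1}2\mu(\theta)|Du|^2\dd z$ is finite.
\item[{\rm(ii)}] The numbers $E_k=\int_{\Omega_1\cap\{k<\theta<k+1\}}|\nabla\theta|^2\dd z$, $k=0,1,\dots$, are finite and tend to $0$ as $k\to\infty$.
\end{itemize}
\end{definition}

Condition (ii) comes from the theory of renormalized solutions, cf.~\cite{dmop}. It says that the contact point itself is not a source of heat. We denote
$$
N(\theta)=\int_\theta^\infty\mu(\theta')\dd\theta',\qquad
\Gcal(\alpha)=\int_{\alpha_Y}^{\alpha}\frac{(\cos\alpha_Y-\cos\beta)(\beta-\sin\beta\cos\beta)}{2\beta\sin\beta}\dd\beta .
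$$
On $[0,\alpha_Y]$, the function $\Gcal$ decreases strictly from a finite value $\Gcal(0)$ to $0$. On $[\alpha_Y,\pi)$, it increases strictly from $0$ to $+\infty$.

\begin{hypothesis}\label{h2}
We distinguish two cases.
\begin{itemize}
\item[$(+)$] $U>0$ and $N(0)<\infty$.
\item[$(-)$] $U<0$ and $\kappa N(0)<\sigma^2\Gcal(0)$.
\end{itemize}
In the respective case, we define $\alpha_+\in(\alpha_Y,\pi)$ and $\alpha_-\in(0,\alpha_Y)$ by
\be{law}
\sigma^2\,\Gcal(\alpha_\pm)=\kappa\int_0^\infty\mu(\theta)\dd\theta .
\ee
\end{hypothesis}

\begin{theorem}\label{thm}
Let Hypothesis \ref{h1} hold.
\begin{itemize}
\item[{\rm(i)}] If \eqref{m1}--\eqref{m5} has an admissible solution for some $U\ne0$, then $N(0)<\infty$.
\item[{\rm(ii)}] In either case of Hypothesis \ref{h2} there exist $U_0>0$ and $C>0$ such that \eqref{m1}--\eqref{m5} has an admissible solution whenever $|U|\le U_0$. It satisfies
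\be{bds}
|u|+d|\nabla u|+d|\nabla\theta|\le C|U|,\qquad\theta\le C|U|(1+|\log d|),
\ee
and the stress $T$ is integrable over bounded parts of $\Sigma\cup\Gamma$.
\item[{\rm(iii)}] As $U\to0\pm$, the solutions in {\rm(ii)} satisfy $w(y)\to(1-y)\cos\alpha_\pm$ locally uniformly in $(0,1]$, and
$$
\frac1{|U|}\int_{\Omega_1}2\mu(\theta)|Du|^2\dd z\to\sigma\,|\cos\alpha_Y-\cos\alpha_\pm| .
$$
\end{itemize}
\end{theorem}

The limit meniscus in (iii) is the circular arc, or the straight segment, that meets the walls at the angle $\alpha_\pm$. The dissipation is asymptotically proportional to $|U|$, as in dry friction. No smallness condition is imposed on $\kappa N(0)/\sigma^2$ in the advancing case, so that $\alpha_+$ may be arbitrarily close to $\pi$.

Hypothesis \ref{h1} covers the usual empirical laws for liquids. The integral $N(0)$ is finite for the law $\mu_0e^{-a\theta}$ of Reynolds and for the law $\mu_0/(1+a_1\theta+a_2\theta^2)$ of Poiseuille, with positive coefficients. It is infinite for the Arrhenius law, for which the paradox persists by (i).

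The theorem concerns the continuum equations. By \eqref{bds}, the temperature is of order one only at distances exponentially small in $1/|U|$, and we do not propose \eqref{law} as an explanation of measured contact angles. We make no claim about uniqueness or about existence at large speeds.

\section{Regularization}\label{reg}

We fix one of the two cases of Hypothesis \ref{h2} and write $\alpha_*$ for the corresponding angle $\alpha_\pm$. Since $\mu(\theta+h)\ge\mu(\theta)e^{-Lh}$ for $h\ge0$, we have
\be{muN}
\mu(\theta)\le LN(\theta)\le LN(0).
\ee
We choose $w_*$ and $w^*$ such that $\max\{|w_Y|,|\cos\alpha_*|\}<w_*<w^*<1$. Let $P:\real\to[-w^*,w^*]$ be a smooth odd function with bounded derivatives such that $0\le P'\le1$ and $P(v)=v$ for $|v|\le w_*$. We take the constant $K$ in the definition of $\Wcal$ so large that
\be{K}
P\big(g+(1-y)a\big)\in\Wcal
\ee
whenever $|a|\le1$, $g$ is odd about $y=1$, and $d_j\|g'\|_{1,j}\le1$ for all $j\le-1$.

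For parameters $M\ge1$ and $\e\in(0,1/4)$, we put $\eta(r)=1-\chi(r/\e)$. The regularized problem consists of \eqref{m1} and \eqref{m3} with the normalization $p(\zeta(1),1)=0$, of the heat equation \eqref{heat} with the source
\be{r1}
H=\tau H_0,\quad H_0=2\eta(|z|)\chi(\e|x|)\mu(\theta)|Du|^2,\quad
\tau=\frac{M|U|}{\max\{M|U|,\int_{\Omega_1}H_0\dd z\}},
\ee
and of the following truncated version of \eqref{m5}:
\be{r2}
w=P\big(g+(1-y)a\big),\qquad g(y)=\frac1\sigma\int_y^1\eta\,T_{nn}\dd y',\qquad a=P\big(w_Y-g(0)\big).
\ee
Until $M$ is fixed in Subsection \ref{es1}, the symbol $C$ denotes constants independent of $M$, $U$, and $\e$.

\begin{proposition}\label{p3}
For every $M\ge1$ there exists $U_1>0$ such that, for $0<|U|\le U_1$ and every $\e$, the regularized problem has a solution with $w\in\Wcal$ and
\begin{gather}
\|u\|_{2,j}\le C|U|,\qquad[\theta]_j\le CM|U|\le\lambda_0\qquad\forall j,\label{b1}\\
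d_j\|T\|_{1,j}\le C|U|\mu_j\quad\forall j\le0,\qquad0\le\theta\le CM|U|(1+|\log d|).\label{b2}
\end{gather}
\end{proposition}

\begin{proof}
Let $\Kcal$ be the set of symmetric triples $(w,\hat\theta,\hat f)$ such that $w\in\Wcal$, $\hat\theta\ge0$ in $S$, $\hat\theta\le1$ on $\hat A_j$ for $j\ge0$, and
$$
[\theta]_j\le\lambda_0,\qquad d_j\|f\|_{0,j}\le|U|\qquad\forall j .
$$
This set is convex, and it is compact with respect to locally uniform convergence away from the origin. By \eqref{slow} and \eqref{muN}, its elements satisfy
\be{mulow}
d_j^{1/2}/C\le\mu_j\le C .
\ee
Given a triple in $\Kcal$, we obtain $u$ and $T$ from Proposition \ref{p1} with $f^*=C|U|$, and we define $H$, $g$, $a$ as in \eqref{r1}--\eqref{r2}. Then $\int_{\Omega_1}H\dd z\le M|U|$ and
$$
d_j^2\|H\|_{0,j}+d_j\|(u\cdot\nabla)u\|_{0,j}\le CU^2,\qquad d_j\|g'\|_{1,j}\le C|U|.
$$
For small $|U|$, Proposition \ref{p2} applies with $q=M|U|$. The new triple consists of $P(g+(1-y)a)$, the solution of \eqref{heat}, and $-\rho(u\cdot\nabla)u$. The last two are transferred to $S$ by means of the old $\zeta$. By \eqref{K} and \eqref{t1}, the new triple belongs to $\Kcal$ if $M|U|$ is small enough.

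The mapping so defined is continuous. Indeed, consider a convergent sequence in $\Kcal$. The functions $\zeta$ converge uniformly on $[0,1]$ and locally in $C^3(0,1]$. The pairs $(\hat u,\hat p)$ are locally precompact in $C^2\times C^1$, and the uniqueness in Proposition \ref{p1} identifies their limit. The quantities $H$, $\tau$, $g$, $a$ involve only a compact subset of $\overline S\setminus\{0\}$, so that they converge as well. The new temperatures are bounded in $W^{1,2}(S)$ and locally precompact in $C^2$, and the uniqueness in Proposition \ref{p2} identifies their limit.

The Schauder--Tychonoff theorem provides a fixed point. The bounds \eqref{b1}--\eqref{b2} follow from \eqref{s1}, \eqref{s2}, and \eqref{t1}.
\end{proof}

\subsection{Behavior near the contact point}\label{loc}

For a solution from Proposition \ref{p3} and $r\in(0,1]$, we set
$$
\vt(r)=\theta(-r,0),\quad m(r)=\mu(\vt(r)),\quad\alpha(r)=\arccos w(r),\quad Q(r)=\int_{\Omega_r}H\dd z .
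$$
The derivative $Q'(r)$ is the integral of $H$ over $\Omega\cap\{|z|=r\}$. The viscosity $\mu(\theta(z))$ is comparable to $m(r)$ whenever $|z|$ is comparable to $r$. Hence, by \eqref{b1}--\eqref{b2},
\be{cr}
0\le rQ'\le CU^2m,\qquad r|g'|\le C|U|\eta m,\qquad r|w'|\le r+C|U|m .
\ee

\begin{lemma}\label{l2}
For every $M\ge1$ and $\delta\in(0,1)$ there exists $\gamma=\gamma(\delta,M)\in(0,\delta]$ such that all solutions from Proposition \ref{p3} have the following properties at every $r\in(0,\gamma]$.
\begin{itemize}
\item[{\rm(i)}] If $|U|m(r)\le\gamma$, then
\be{a1}
|\kappa\,\alpha\,r\vt'+Q|\le\delta|U| .
\ee
\item[{\rm(ii)}] If $|U|\le\gamma$, then
\be{a2}
|rT_{nn}-UmF(\alpha)|\le\delta|U|m,\qquad|rQ'-\tau\eta U^2mF(\alpha)|\le\delta\tau\eta U^2m .
\ee
\end{itemize}
\end{lemma}

\begin{proof}
We argue by contradiction. Consider a sequence of solutions and of radii $r\to0$ at which the assertion fails. We have $|U|m(r)\to0$ in case (i) and $U\to0$ in case (ii), so that $|U|m(r)\to0$ in both cases. We omit the index of the sequence and pass to subsequences when needed.

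We may assume that $\alpha(r)\to\alpha_0\in(0,\pi)$. By \eqref{cr}, $w(r\,\cdot)\to\cos\alpha_0$ locally uniformly in $(0,\infty)$. Since $w\in\Wcal$, it follows that $\zeta(ry)/r\to-y\cot\alpha_0$ locally in $C^3(0,\infty)$. The domains $\Omega/r$ thus converge to the wedge of angle $\alpha_0$. Convergence of functions is understood in the flattened coordinates, locally up to the boundary and away from the vertex.

(i) By \eqref{b1}, the functions $\Theta(z)=(\theta(rz)-\vt(r))/|U|$ converge in $C^2$ to a function $\Theta_0$ with $|z||\nabla\Theta_0|\le CM$. In the rescaled equation, the source is $O(|U|m(r))$, the drift is $O(r)$, and the term coming from $b\theta$ is $O(r|\log r|)$. Hence $\Theta_0$ is harmonic in the wedge and has zero normal derivative on both sides. Its nonconstant angular Fourier modes are bounded combinations of $|z|^{\pm k\pi/\alpha_0}$, and so they vanish. Consequently $\Theta_0=-q_0\log|z|$ for some $q_0\in\real$, and $r\vt'(r)/|U|\to-q_0$.

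We now test \eqref{heat} with $v=\chi(|z|/r)$ and divide by $|U|$. The diffusion term converges to $\kappa\alpha_0q_0$. By \eqref{b1}--\eqref{b2}, the convective and boundary terms are $O(r|\log r|)$. The right hand side equals $Q(r)/|U|+O(|U|m(r))$. Therefore $Q(r)/|U|\to\kappa\alpha_0q_0$, and \eqref{a1} eventually holds, a contradiction.

(ii) Since $U\to0$, the bound \eqref{b1} gives $\mu(\theta(rz))/m(r)\to1$ in $C^1$. The functions $u(rz)/U$ and $r\,p(rz)/(Um(r))$ converge in $C^2$ and in $C^1$, respectively. By \eqref{mulow}, the rescaled inertial term is $O(|U|r/m(r))=O(r^{1/2})$. The limit solves the homogeneous Stokes system in the wedge with $\mu=U=1$, and it has $|u|+|z||\nabla u|+|z||p|$ bounded by \eqref{b1}--\eqref{b2}. It is therefore the explicit flow described after Proposition \ref{p1}. By \eqref{F}, both inequalities \eqref{a2} eventually hold, again a contradiction.
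\end{proof}

Let $\delta_0\in(0,1/2]$ be such that $F(\alpha)\ge2\delta_0$ whenever $|\cos\alpha|\le w^*$, and put $r_0=\gamma(\delta_0,M)$. We may assume that $\gamma(\delta,M)\le r_0$ for $\delta\le\delta_0$. From now on we require $|U|(1+\sup\mu)\le r_0$. Then \eqref{a1}--\eqref{a2} hold with $\delta=\delta_0$ on $(0,r_0]$, and in particular
\be{low}
rQ'\ge\delta_0\,\tau\eta\,U^2m\qquad\text{on }(0,r_0].
\ee

\subsection{Estimate 1}\label{es1}

Suppose that \eqref{a1} holds at a point $r$ where $Q(r)\ge2\delta|U|$. Then $-\vt'\ge Q/(2\pi\kappa r)$. Since $(N(\vt))'=-m\vt'$, the first inequality in \eqref{cr} gives at this point
\be{key}
\vt'<0,\qquad(Q^2)'\le CU^2\,(N(\vt))' .
\ee
The function $Q$ is nondecreasing and vanishes near $0$. We integrate \eqref{key}, with $\delta=\delta_0$, over the part of $(0,r_0)$ on which $Q\ge|U|$. This yields $Q(r_0)^2\le U^2+CU^2N(0)$. Using \eqref{cr} on $(r_0,1)$, we obtain
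$$
Q(1)\le C_1|U|+CU^2|\log r_0|
$$
with a constant $C_1$ independent of $M$. We now fix $M=C_1+2$, which also fixes $r_0$. For small $|U|$ we have $Q(1)<M|U|$. If $\tau$ were smaller than $1$, then \eqref{r1} would give $Q(1)=M|U|$. Hence
\be{e1}
\tau=1,\qquad Q(1)\le M|U| .
\ee

\subsection{Estimate 2}\label{es2}

We keep $U$ fixed and show that the dissipation does not concentrate at the contact point:
\be{e2}
\lim_{r\to0}\ \sup_\e\,Q(r)=0 .
\ee
Let $\delta\le\delta_0$ and $\gamma=\gamma(\delta,M)$. We choose $k$ so large that $N(k)\le\delta^2$ and $|U|LN(k)\le\gamma$. By \eqref{muN} and Lemma \ref{l2}\,(i), inequality \eqref{a1} holds at every $r\le\gamma$ with $\vt(r)\ge k$. Next, we choose $r_\delta<\gamma/2$, independently of $\e$, such that
\be{rd}
\delta_0\,U^2\,\log\frac{\gamma}{2r_\delta}\ \min_{[0,k]}\mu>M|U| .
\ee
We claim that $Q(r_\delta)\le C\delta|U|$, which implies \eqref{e2}.

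We may assume that $Q(r_\delta)>2\delta|U|$. Then $\e<r_\delta$, so that $\eta=1$ on $[2r_\delta,\gamma]$. By \eqref{low}, \eqref{e1}, and \eqref{rd}, there exists $r_2\in[2r_\delta,\gamma]$ with $\vt(r_2)>k$. Let $r_1<r_\delta$ be such that $Q(r_1)=2\delta|U|$. By \eqref{key}, we have $\vt'<0$ at all points of $[r_1,r_2]$ where $\vt\ge k$. Hence $\vt>k$ on the whole interval. Integrating \eqref{key} over $[r_1,r_2]$, we get
$$
Q(r_\delta)^2\le Q(r_2)^2\le4\delta^2U^2+CU^2N(k)\le C\delta^2U^2,
$$
as claimed. From \eqref{cr} and \eqref{low} we also obtain
\be{e3}
|g(r)-g(0)|\le C\,Q(r)/|U|\qquad\text{for }r\le r_0 .
\ee

\subsection{Passage to the limit as $\e\to0$}\label{lim}

Let $U$ still be fixed. By \eqref{b1}--\eqref{b2}, there is a sequence $\e\to0$ along which $w$, $\hat u$, $\hat\theta$ converge in $C^2$ and $\hat p$ converges in $C^1$, locally away from the origin. By \eqref{e2}--\eqref{e3}, the functions $Q$ and $g$ converge uniformly on $[0,1]$. We keep the same symbols for the limits.

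The limit satisfies \eqref{m1}--\eqref{m4} and the bounds \eqref{b1}--\eqref{b2}. The function $g$ is continuous on $[0,1]$, the relations \eqref{r2} hold with $\eta=1$, and
\be{Q}
Q(r)=\int_{\Omega_r}2\mu(\theta)|Du|^2\dd z\le M|U|\qquad\text{for }r\le1 .
\ee
The inequalities \eqref{cr} and \eqref{low} remain valid with $\tau=\eta=1$. So do \eqref{a1}--\eqref{a2} on $(0,\gamma]$, provided that $|U|(1+\sup\mu)\le\gamma$. The inequalities involving $Q'$ pass to the limit in integrated form and thus hold almost everywhere.

By \eqref{low} and \eqref{Q},
\be{mint}
\int_0^{r_0}\frac{m(r)}{r}\dd r\le\frac{C}{|U|} .
\ee
Together with \eqref{b2}, this shows that $T$ is integrable over bounded parts of $\Sigma\cup\Gamma$. It also shows that $\vt$ is unbounded and that $(N(\vt))'=-m\vt'$ is integrable near $0$. Hence
\be{Nzero}
\lim_{r\to0}N(\vt(r))=0 .
\ee
By \eqref{b1}, it follows that $\theta(z)\to\infty$ as $z\to0$, and the numbers $E_k$ in Definition \ref{d1} are finite. By \eqref{b2}, for large $k$ and all $\e$, the regularized temperature exceeds $k$ only in $\Omega_{r(k)}$, where $r(k)\to0$ as $k\to\infty$. By \eqref{t2} and Fatou's lemma, $\kappa E_k$ is at most the supremum over $\e$ of the regularized dissipations $Q(r(k))$. Thus $E_k\to0$ by \eqref{e2}.

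It remains to show that the truncation $P$ in \eqref{r2} is not active if $|U|$ is small.

\section{Proof of Theorem \ref{thm}}\label{pro}

We begin with part (i), which does not use Section \ref{reg}. Parts (ii) and (iii) are then proved together.

\subsection{Necessity of the integrability condition}

Consider an admissible solution with $U\ne0$, and the cells of Subsection \ref{cel} with $\Lambda=\max|\zeta'|$. By Definition \ref{d1}\,(ii),
$$
\sup_{k\in\real}\int_{A_j\cap\{k<\theta<k+1\}}|\nabla\theta|^2\dd z\to0\qquad\text{as }j\to-\infty .
$$
Let $\theta_j$ be a median of $\theta$ on $A_j$. By Lemma \ref{l1} with $h=1$, there exists $j_0<0$ such that for all $j\le j_0$ we have $A_j\subset\Omega_1$ and
\be{n1}
\int_{A_j}e^{3L|\theta-\theta_j|}\dd z\le Cd_j^2,\qquad|\theta_j-\theta_{j-1}|\le2 .
\ee
The field $v=u+Ue_1$ vanishes on $\Sigma$, and $|v\cdot n|\ge|U|/\sqrt{1+\Lambda^2}$ on $\Gamma$. The trace inequality, Korn's inequality \eqref{korn} with $q=3/2$, and H\"older's inequality give
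\begin{align*}
U^2&\le Cd_j^2\Big(d_j^{-2}\int_{A_j}|Du|^{3/2}\dd z\Big)^{4/3}\\
&\le C\Big(d_j^{-2}\int_{A_j}\mu(\theta)^{-3}\dd z\Big)^{1/3}\int_{A_j}\mu(\theta)|Du|^2\dd z .
\end{align*}
Since $\mu(\theta)\ge\mu(\theta_j)e^{-L|\theta-\theta_j|}$, we deduce from \eqref{n1} that
$$
U^2\sum_{j\le j_0}\mu(\theta_j)\le C\int_{\Omega_1}\mu(\theta)|Du|^2\dd z<\infty .
$$
In particular $\mu(\theta_j)\to0$, and hence $\theta_j\to\infty$ as $j\to-\infty$. By \eqref{n1}, the intervals $[\theta_j,\theta_j+2]$, $j\le j_0$, cover $[\theta_{j_0},\infty)$. Therefore $N(\theta_{j_0})\le2e^{2L}\sum_{j\le j_0}\mu(\theta_j)<\infty$, which proves (i).

\subsection{Estimate 3}\label{es3}

We return to the functions constructed in Subsection \ref{lim} and put
$$
g_0=g(0),\qquad Z(r)=\frac{Q(r)}{\sigma U},\qquad\Phi(\cos\alpha)=\alpha F(\alpha).
$$
The function $Z$ is monotone, has the sign of $U$, and satisfies $Z(0)=0$ and $|Z|\le M/\sigma$. The function $\Phi$ is positive and Lipschitz continuous on $[-w^*,w^*]$.

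Let $\delta\le\delta_0$ and $\gamma=\gamma(\delta,M)$. We take $|U|$ so small that
$$
|U|(1+\sup\mu)\le\gamma,\qquad|U|(1+|\log\gamma|)\le\delta .
$$
Below, $O(\delta)$ denotes quantities bounded by $C\delta$, with $C$ independent of $U$ and $\delta$. By \eqref{b2} and \eqref{cr},
\be{o1}
\vt(\gamma)=O(\delta),\qquad g=O(\delta)\ \text{ on }[\gamma,1],\qquad Z(1)=Z(\gamma)+O(\delta).
\ee
On $(0,\gamma]$, the relations \eqref{a2} read
\be{o2}
-g'=\frac{UmF(\alpha)}{\sigma r}\,(1+O(\delta)),\qquad Z'=\frac{UmF(\alpha)}{\sigma r}\,(1+O(\delta)).
\ee
Integrating from $0$, we find that $g=g_0-Z+O(\delta)$ on $(0,\gamma]$. Since $\gamma\le\delta$, it follows that
\be{o3}
g(r)+(1-r)a=a+g_0-Z(r)+O(\delta)\ \text{ on }(0,\gamma],\qquad Z(\gamma)=g_0+O(\delta).
\ee
We multiply \eqref{a1} by $m/(\alpha r)$ and integrate over $(0,\gamma)$. Using first \eqref{mint}--\eqref{Nzero} and then \eqref{o2}, we obtain
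$$
\kappa N(\vt(\gamma))=\int_0^\gamma\frac{mQ}{\alpha r}\dd r+O(\delta)=\sigma^2\int_0^\gamma\frac{ZZ'}{\Phi(w)}\dd r+O(\delta).
$$
We insert $w$ from \eqref{r2} and \eqref{o3}, and substitute $v=a+g_0-Z(r)$. By \eqref{o1} and \eqref{law}, the result is
\be{e4}
\int_a^{a+g_0}\frac{a+g_0-v}{\Phi(P(v))}\dd v=\Gcal(\alpha_*)+O(\delta).
\ee

\subsection{Passage to the limit as $U\to0$}

Since $\delta$ is arbitrary, the integral in \eqref{e4} converges to $\Gcal(\alpha_*)>0$ as $U\to0$. Hence $g_0$ stays away from $0$, and by \eqref{o3} it has the sign of $U$ for small $|U|$. Consider the function
$$
J(s)=\int_s^{w_Y}\frac{w_Y-v}{\Phi(P(v))}\dd v .
$$
It is strictly decreasing for $s<w_Y$ and strictly increasing for $s>w_Y$. The substitution $v=\cos\beta$ and \eqref{F} show that $J(\cos\alpha)=\Gcal(\alpha)$ whenever $|\cos\alpha|\le w_*$.

We have $a=P(w_Y-g_0)$, $P(w_Y)=w_Y$, and $0\le P'\le1$. Thus $w_Y$ lies between $a$ and $a+g_0$. In particular, $a$ lies on the same side of $w_Y$ as $\cos\alpha_*$, and the integral in \eqref{e4} is at least $J(a)$. Therefore
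$$
\limsup_{U\to0}J(a)\le J(\cos\alpha_*),
$$
and the monotonicity of $J$ gives $|a|<w_*$ for small $|U|$. By the definition of $P$, this means that $a+g_0=w_Y$. The integral in \eqref{e4} is then equal to $J(a)$, and we conclude that
\be{fin}
a\to\cos\alpha_*,\qquad g_0\to w_Y-\cos\alpha_*\qquad\text{as }U\to0 .
\ee

By \eqref{o3} and the monotonicity of $Z$, the values of $g+(1-y)a$ on $(0,\gamma]$ lie within $O(\delta)$ of the interval with endpoints $a$ and $w_Y$. By \eqref{o1}, they equal $(1-y)a+O(\delta)$ on $[\gamma,1]$. If we take first $\delta$ and then $|U|$ small, all these values lie in $[-w_*,w_*]$ by \eqref{fin}. The truncation in \eqref{r2} is then not active, and
$$
w=g+(1-y)a,\qquad w(0)=w_Y,\qquad\sigma w'=-T_{nn}-\sigma a .
$$
Replacing $p$ by $p-\sigma a$, we obtain \eqref{m5}. Since $g$ is continuous on $[0,1]$, we have $\zeta\in C^1[0,1]$. The other requirements of Definition \ref{d1}, the bounds \eqref{bds}, and the integrability of the stress were established in Subsection \ref{lim}. This proves (ii).

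Finally, \eqref{cr} gives $|g(y)|\le C|U||\log y|$, and \eqref{o1}, \eqref{o3} give $Z(1)-g_0\to0$ as $U\to0$. Both assertions of (iii) now follow from \eqref{fin} and \eqref{Q}, and Theorem \ref{thm} is proved.

\end{document}
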